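\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry,enumitem,hyperref}
\title{Expansions of the real field by Lie subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
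\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\oR}{\overline{\mathbb{R}}}
\newcommand{\sR}{{}^*\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pcl}{\mathcal{P}^{\mathrm{cl}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\se}{\subseteq}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
We classify the expansions of the real field by arbitrary collections of connected Lie subgroups of general linear groups, closed or not. Under Schanuel's conjecture, such an expansion defines the integers, or defines the exponential function, or has an open core generated by real power functions, by one discrete multiplicative group, or by one logarithmic spiral. If it defines the exponential function but not the integers, and the Conjecture on Intersections with Tori also holds, its open core is the real exponential field. A criterion involving only subgroups decides which case occurs. Under these conjectures, this classifies all expansions by complete trajectories of linear vector fields. Under Schanuel's conjecture alone, it settles the virtually solvable case of a conjecture of Hieronymi, Walsberg and Xu.
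\end{abstract}

\maketitle

\section{Introduction}

An expansion of the real field $\oR=(\bR,<,+,\cdot)$ that defines $\bZ$ defines every projective set. For a natural class of expansions one hopes to show that this is the only way in which tameness can fail. When dense and codense sets are definable, tameness is measured by the \emph{open core}, the reduct generated by the open definable sets \cite{MS99}. This paper proves such a dichotomy for expansions by Lie subgroups of $\GL_n(\bR)$.

The one-dimensional case is Miller's problem on trajectories of linear vector fields. He showed that locally closed trajectories generate a structure that is d-minimal or defines $\bZ$ \cite{Mi11}. The other complete trajectories are the dense windings
\[\{(e^{ia_1t},\dots,e^{ia_nt})\mid t\in\bR\}\]
of compact tori. Zhang \cite{Zh26} proved, under a consequence of Schanuel's conjecture (SC), that these by themselves generate a structure with semialgebraic open core. He had earlier obtained the same conclusion for a dense union of logarithmic spirals \cite{Zh25}. Each proof rests on a Hrushovski construction adapted to the structure at hand. They do not say what happens when a winding is combined with a spiral, or with a dense group having noncompact directions.

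There is a parallel literature on countable groups. Dense groups of finite rank are studied in \cite{DG06,BZ08,Ca16}, and together with a power function in \cite{Hi11}. Hieronymi, Walsberg and Xu \cite{HWX} classified the expansions by discrete linear groups, and conjectured an answer for finitely generated ones.

We treat connected groups and commutative groups together. Lie subgroups are not assumed to be closed. Call a Lie subgroup of $\GL_n(\bR)$ \emph{admissible} if it is connected, or if it is commutative and its group of components has finite rank. Call the following expansions of $\oR$ \emph{standard}:
\begin{enumerate}
\item $\bR_F=(\oR,(x\mapsto x^r)_{r\in F})$, for a subfield $F\se\bR$;
\item $(\oR,\lambda^\bZ)$, for $\lambda>1$;
\item $(\oR,\Sigma_\omega)$, for $\omega>0$, where $\Sigma_\omega=\{(x,x^{i\omega})\mid x>0\}$ is a logarithmic spiral;
\item $\bR_{\exp}$.
\end{enumerate}
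They are o-minimal or d-minimal, and $\bR_\bQ$ is $\oR$. We write CIT for the Conjecture on Intersections with Tori (Conjecture \ref{con:CIT}).

\begin{maintheorem}\label{thm:main}
Assume SC. Let $\cG$ be any collection of admissible groups such that $(\oR,\cG)$ does not define $\bZ$. If $(\oR,\cG)$ defines $\exp$, assume also CIT. Then the open core of $(\oR,\cG)$ is standard.
\end{maintheorem}

Which case occurs can be read off from the groups. Every admissible group is interdefinable with a subgroup of a product of copies of $(\bR,+)$, $\bR_{>0}$ and the circle (Lemma \ref{le:reduce}). Let $\cP$ be the family obtained from these subgroups and the algebraic subgroups by taking products, intersections, coordinate projections and topological closures. We call $\cP$ \emph{tame} if it contains no nontrivial countable subgroup of $(\bR,+)$ and all projections of its closed members are closed.

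\begin{maintheorem}\label{thm:criterion}
If $\cP$ is not tame, then $(\oR,\cP)$ defines $\bZ$. Suppose that $\cP$ is tame and that SC holds. If $\cP$ contains the graph of $\exp$, assume also CIT. Then the closed members of $\cP$ generate a standard structure $\cD$, and $\cD$ is the open core of $(\oR,\cP)$. Moreover, every set definable in $(\oR,\cP)$ differs by a meagre set from an open set definable in $\cD$.
\end{maintheorem}

The open core is not determined by the closures of the given groups. For $\bQ$-linearly independent reals $\alpha,\beta,\gamma$, consider
\[G(\alpha,\beta)=\{(e^{\alpha s+\beta t},e^{2\pi is},e^{2\pi it})\mid s,t\in\bR\},\]
a connected dense subgroup of the product of $\bR_{>0}$ with two circles. Under SC it has semialgebraic open core. After adding $G(\alpha,\gamma)$, the open core is generated by a spiral. After adding $G(\beta,\gamma)$ as well, $\bZ$ is definable. For almost all $(\alpha,\beta,\gamma)$ these assertions are unconditional (Remark \ref{rem:example}).

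For trajectories the answer is simple. A trajectory always means a set $\{e^{tX}v\mid t\in\bR\}$; we do not treat proper arcs.

\begin{corollary}\label{cor:traj}
Assume SC. Let $\cT$ be a collection of trajectories of linear vector fields, and let $\cT_\infty$ consist of the unbounded ones. Suppose that $(\oR,\cT_\infty)$ does not define $\bZ$, and assume CIT if it defines $\exp$. Then $(\oR,\cT_\infty)$ is standard and is the open core of $(\oR,\cT)$.
\end{corollary}

The next statement is the conjecture of \cite{HWX} for virtually solvable groups.

\begin{corollary}\label{cor:HWX}
Assume SC. Let $G$ be a finitely generated virtually solvable subgroup of $\GL_n(\bC)$ such that $(\oR,G)$ does not define $\bZ$. Then the open core of $(\oR,G)$ is a reduct of $\bR_\bR$ or of some $(\oR,\Sigma_\omega)$.
\end{corollary}

The proof does not construct or axiomatize a rich structure. To a tuple $x$ in an elementary extension and a subfield $A$ we attach three tangent spaces: that of the algebraic locus of $x$, that of the smallest coset from $\cP$ through $x$, and that of the smallest algebraic coset through $x$. We call $A$ \emph{strong} if the first two always span the third. Transversality is an open and first-order condition, so it can be moved along an isomorphism and survives a small translation. Strongness passes to suitable larger fields by linear algebra. The conjectures are used once, to show that $\bR$ is strong.

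Several ingredients are due to others. Proposition \ref{prop:zilber} is essentially Zilber's theorem on exponential sums \cite{Zi15}, which also underlies \cite{Zh26}, and Proposition \ref{prop:uniform} follows his derivation of a uniform Schanuel property from SC and CIT \cite{Zi02}. Solving equations by combining Ax's theorem with density is the method of \cite{Ki19,Zh25,Zh26}. The link between strong extensions and derivations comes from Kirby \cite{Ki10}. Recovering open sets from generic types is the idea of Boxall and Hieronymi \cite{BH12}.

Section \ref{sec:pre} collects the results we quote. Section \ref{sec:lin} classifies the closed members of a tame family, unconditionally. Section \ref{sec:tra} contains the Diophantine input. Strong subfields are introduced in Section \ref{sec:str}, and Section \ref{sec:ext} extends isomorphisms between them. The two theorems are proved in Section \ref{sec:ope} and the corollaries in Section \ref{sec:app}.

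\subsection*{Notations}

Definable means definable with parameters, and interdefinable structures are identified. We write $\ld^K$ for $K$-linear dimension, $\trd$ for transcendence degree, and $xy$ for a concatenation of tuples when no confusion with a product can arise. An abelian group $\Gamma$ has finite rank if $\Gamma\otimes\bQ$ is finite-dimensional. The topological closure of a group $H$ is $\ol H$, and the identity component of $\ol H$ is $\ol H{}^0$.

\section{Preliminaries}\label{sec:pre}

\subsection{Expansions of the real field}

\begin{fact}[{\cite[Theorem 1.1]{Hi10}}]\label{fact:discrete}
If $D\se\bR$ is closed and discrete and $f:D\to\bR$ has somewhere dense image, then $(\oR,f)$ defines $\bZ$.
\end{fact}

The same holds for closed discrete $D\se\bR^n$, since the distance to a generic point maps $D$ injectively onto a closed discrete subset of $\bR$.

\begin{lemma}\label{le:additive}
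Let $\Lambda$ be a nonzero additive subgroup of a finitely generated subfield $k$ of $\bR$. Then $(\oR,\Lambda)$ defines $\bZ$.
\end{lemma}
\begin{proof}
The ring $\{r\in\bR\mid r\Lambda\se\Lambda\}$ is definable and lies in $k$. Its fraction field is therefore a definable finitely generated field. In such a field the subfield of algebraic numbers is definable \cite{Po07}, and $\bZ$ is definable in every number field \cite{Ro59}.
\end{proof}

\begin{fact}\label{fact:standard}
A standard structure does not define $\bZ$. It is model complete in the language of ordered rings with real constants and predicates for the groups that define it.
\end{fact}

For $\bR_F$ see \cite{Mi94,Fo10}, for $\bR_{\exp}$ see \cite{Wi96}, and for $(\oR,\lambda^\bZ)$ see \cite{Dr85,Mi05}. For the spiral, put $\lambda=e^{2\pi/\omega}$ and let $\mathcal R$ be the expansion of $\oR$ by $x^{i\omega}$ restricted to $[1,\lambda]$. It is model complete by \cite{Ga96}, and it has field of exponents $\bQ$, being a reduct of $\bR_{\mathrm{an}}$. By \cite[Theorem 3.4.2 and Section 8.6]{Mi05}, the structure $(\oR,\Sigma_\omega)=(\mathcal R,\lambda^\bZ)$ is d-minimal, and it eliminates quantifiers after adding the $\mathcal R$-definable functions, the function that rounds down to $\lambda^\bZ$, and the sets $\lambda^{m\bZ}$. These functions, these sets and their complements are existentially definable.

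\subsection{Tori and exponentials}

An irreducible subvariety of $(\bC^\times)^n$ is \emph{free} if it lies in no coset of a proper subtorus. For a subtorus $B$, let $\pi_B:(\bC^\times)^n\to(\bC^\times)^{n-\dim B}$ be a quotient map with kernel $B$. We also write $\pi_B$ for the induced maps on $\bC^n$ and on $\bC^n\times(\bC^\times)^n$.

\begin{fact}[\cite{La84}]\label{fact:laurent}
If a group of finite rank meets an irreducible variety $W\se(\bC^\times)^n$ in a Zariski dense subset of $W$, then $W$ is a coset of a subtorus.
\end{fact}

\begin{fact}[\cite{Ax71}]\label{fact:ax}
If holomorphic germs $f_1,\dots,f_n$ at a point of $\bC^m$ are $\bQ$-linearly independent modulo $\bC$, then
$\trd(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n}/\bC)\geq n+\rk(\partial f_i/\partial x_j)$.
\end{fact}

We use the weak CIT in the following form. In the terminology of \cite{HP16}, it says that only finitely many subtori are attached to geodesic-optimal subvarieties.

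\begin{fact}[\cite{Po01}, \cite{BMZ07}, {\cite[Theorem 4.6]{Ki09}}]\label{fact:WCIT}
For each irreducible $W\se(\bC^\times)^n$ there is a finite set $\mu(W)$ of subtori, not necessarily proper, with the following property. Let $S\se W$ be irreducible, and let $T$ be the smallest subtorus with a coset containing $S$. Then there are $B\in\mu(W)$ and an irreducible $S'$ in a coset of $B$ such that $S\se S'\se W$ and
\[\dim B-\dim S'\leq\dim T-\dim S.\]
\end{fact}

\begin{conjecture}[SC]
Every finite tuple $z$ from $\bC$ satisfies $\trd(z,e^z)\geq\ld^\bQ(z)$.
\end{conjecture}

For a finitely generated field $K\se\bC$, let SC$_K$ be the statement that $\ld^K(z)+\trd(e^z)-\ld^\bQ(z)$ is bounded below as $z$ ranges over finite tuples. It follows from SC. It is a theorem when $K$ is generated by exponentially algebraically independent numbers \cite[Theorem 1.3]{BKW10}.

\begin{conjecture}[CIT]\label{con:CIT}
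Let $W\se(\bC^\times)^n$ be irreducible and let $\Gamma\se(\bC^\times)^n$ be a group of finite rank. There are finitely many cosets of proper subtori whose union contains every irreducible $S\se W\cap\gamma T$ with $\dim S>\dim W+\dim T-n$, for all subtori $T$ and all $\gamma\in\Gamma$.
\end{conjecture}

This follows from the usual form of the conjecture \cite{Zi02} for complex varieties, applied to the product of $W$ with a multiplicative basis of the coordinates of $\Gamma$.

\section{Linear families}\label{sec:lin}

The \emph{basic groups} are $\bA=(\bR,+)$, $\bM=(\bR_{>0},\cdot)$ and the unit circle $\bS\se\bC=\bR^2$. An \emph{ambient group} $\bG$ is a finite product of basic groups. We write it multiplicatively. We identify its Lie algebra $\fg$ with $\bR^n$ so that $\exp:\fg\to\bG$ is $t$, $e^t$ or $e^{it}$ on each factor, and we identify all tangent spaces of $\bG$ with $\fg$ by translation. A \emph{projection} forgets and permutes factors.

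A subgroup of $\bA^a\times\bM^b\times\bS^c$ is \emph{algebraic} if it is the product of a linear subspace of $\bA^a$ with subgroups of $\bM^b$ and $\bS^c$ defined by monomial equations. All closed subgroups of $\bS^c$ are algebraic. A subgroup $H$ has \emph{finite type} if $H=\Gamma\exp L$ for a subspace $L\se\fg$ and a group $\Gamma$ of finite rank. Then $\Gamma$ is countable and $L$ is unique; we put $\Lie H=L$. Closed subgroups have finite type. Finite type is preserved by products, intersections and projections, and $\Lie$ commutes with these operations.

\begin{lemma}\label{le:reduce}
Every admissible group is interdefinable over $\oR$ with a subgroup of finite type of an ambient group.
\end{lemma}
\begin{proof}
The identity component of the real points of a commutative linear algebraic group is semialgebraically isomorphic to an ambient group. Let $G$ be admissible with Zariski closure $\mathbf G$. If $G$ is commutative, then $G\cap\mathbf G(\bR)^0$ has finite index in $G$ and has finite type.

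Let $G$ be connected, and let $\rho$ be the map from $\mathbf G(\bR)^0$ to $(\mathbf G/[\mathbf G,\mathbf G])(\bR)^0$. The image $\rho(G)$ is a connected Lie subgroup, so it has finite type. The identity component $N$ of $\ker\rho$ is semialgebraic. Its Lie algebra is $[\Lie G,\Lie G]$ by Chevalley's theorem \cite[Corollary 7.9]{Bo91}, so $N\se G$. Thus $G$ has finite index $m$ in $G_1=\rho^{-1}(\rho(G))$. As $G_1/N$ is commutative and $G/N$ is divisible, $G=\{g^mh\mid g\in G_1,\ h\in N\}$. So $G$ is definable from $\rho(G)$.
\end{proof}

\begin{definition}
A \emph{linear family} is a family $\cP$ of subgroups of finite type of ambient groups that contains the algebraic subgroups and is closed under products, intersections, projections and topological closure. Let $\Pcl$ be the family of its closed members. We call $\cP$ \emph{tame} if
\begin{enumerate}[label=(T\arabic*)]
\item no nontrivial countable subgroup of $\bA$ belongs to $\cP$, and
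\item every projection of a member of $\Pcl$ is closed.
\end{enumerate}
\end{definition}

A linear family is closed under images and preimages by homomorphisms with algebraic graph, and under $(H_1,H_2)\mapsto H_1H_2$. If $\cP$ is tame, then $\Pcl$ is a linear family. The linear family generated by $\cG$ consists of groups definable in $(\oR,\cG)$.

\begin{proposition}\label{prop:wild}
If $\cP$ is not tame, then $(\oR,\cP)$ defines $\bZ$.
\end{proposition}
\begin{proof}
If (T1) fails, apply Lemma \ref{le:additive}. Suppose that $H$ is closed and its projection $\pi H$ is not. Choose a subproduct $\bG'$ of the target whose Lie algebra is complementary to $\Lie\pi H$. The group $\pi H\cap\bG'$ is countable. It is not discrete, as otherwise $\pi H$ would be locally closed and hence closed. Replacing $H$ by $H\cap\pi^{-1}(\bG')$, we may assume that $\pi H$ is countable and not discrete.

Now choose a subproduct $\bG''$ of the source whose Lie algebra is complementary to $\Lie H$. Then $D=H\cap\bG''$ is closed and discrete, and $H=D\exp\Lie H$. So $\pi D=\pi H$. The closure of $\pi D$ has positive dimension, so some coordinate maps $D$ onto a dense subgroup of a basic group. Ambient groups embed semialgebraically as closed subsets of Euclidean spaces, so Fact \ref{fact:discrete} applies.
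\end{proof}

\begin{lemma}\label{le:split}
Let $\cQ$ be a linear family and let $\cE\se\{\bA,\bM\}$. Assume that $\cQ$ contains no nontrivial countable subgroup of a group in $\cE$, and no graph of a nontrivial continuous homomorphism from a basic group outside $\cE$ to a group in $\cE$. Then every $H\in\cQ$ is a product $H'\times H''$, where $H'$ lives in the factors from $\cE$ and $H''$ in the others. Moreover, $H'$ is the graph of a continuous homomorphism between subproducts, all of whose matrix entries have their graphs in $\cQ$.
\end{lemma}
\begin{proof}
Regard the coordinates as linear forms on $\Lie H$. Among the coordinates outside $\cE$, choose a basis $J''$ of their span. Extend it to a basis of all linear forms by a set $J'$ of coordinates from $\cE$. The projection of $H$ to the factors in $J'\cup J''$ is onto and has countable kernel. By the first assumption, every coordinate from $\cE$ is trivial on this kernel. It is therefore a homomorphism of the coordinates in $J'\cup J''$, and it is continuous because it is linear on $\Lie H$. Its restrictions to single factors have graphs in $\cQ$, so by the second assumption it depends only on $J'$.

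Let $H',H''$ be the two projections of $H$. Then $H'$ has the required form, and $\dim\Lie H=\dim\Lie H'+\dim\Lie H''$. Hence $\Lie H=\Lie H'\times\Lie H''$. Since $H'=\exp\Lie H'$, we get $H'\times1\se H$ and $H=H'\times H''$.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $\cP$ be tame and put $\cD=(\oR,\Pcl)$.
\begin{enumerate}
\item If $\cP$ contains the graph of $\exp$, then each member is the product of a closed connected subgroup of $\bA^a\times\bM^b$ with a subgroup of $\bS^c$, and $\cD=\bR_{\exp}$.
\item Otherwise each member is the product of a linear subspace of $\bA^a$ with a subgroup of $\bM^b\times\bS^c$. If $\lambda^\bZ\in\cP$ for some $\lambda>1$, then $\cD$ is $(\oR,\lambda^\bZ)$ or $(\oR,\Sigma_{2\pi/\log\lambda})$. If there is no such $\lambda$, then $\cD=\bR_F$ for some $F$.
\end{enumerate}
In every case $\cD$ is model complete, given constants for the reals.
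\end{proposition}
\begin{proof}
In case (1), apply Lemma \ref{le:split} to $\cP$ with $\cE=\{\bA,\bM\}$. In case (2), apply it with $\cE=\{\bA\}$. If no $\lambda^\bZ$ lies in $\cP$, apply it also to $\Pcl$ with $\cE=\{\bA,\bM\}$. This gives $\cD=\bR_F$, where $F$ is the field of all $r$ such that $\cP$ contains the graph of $x^r$.

Suppose that $\lambda^\bZ\in\cP$, and put $\omega=2\pi/\log\lambda$. Let $H\se\bM^b\times\bS^c$ belong to $\Pcl$, put $L=\Lie H$, and let
\[\Omega=(\bZ\log\lambda)^b\times(2\pi\bZ)^c\se\fg.\]
By (T2) the group $H\cdot(\lambda^\bZ)^b$ is closed, so $\exp^{-1}(H)$ has closed image in the compact torus $\fg/\Omega$. Therefore $L$ is spanned by vectors in $\Omega$, and $H=\exp(L+\Lambda)$ for a subgroup $\Lambda$ of some $\frac1m\Omega$. For $v\in\Omega$, the group $\exp(\bZ v)$ is a monomial image of $\lambda^\bZ$, and $\exp(\bR v)$ is a monomial image of $\Sigma_\omega$. So $H$ is definable in $(\oR,\Sigma_\omega)$. If $L$ is the product of subspaces of $\bR^b$ and $\bR^c$, then $\exp L$ is algebraic and $H$ is definable in $(\oR,\lambda^\bZ)$.

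If $L$ is not such a product, there is a relation $\omega\sum m_jt_j=\sum k_j\theta_j$ on $L$, with integer coefficients, whose two sides do not vanish on $L$. The corresponding monomials map $H$ onto a closed group $H_1\se\bM\times\bS$ with $\Lie H_1=\Lie\Sigma_\omega$. Since $(\bM\times\bS)/\Sigma_\omega$ is a circle, $\Sigma_\omega$ has finite index $m$ in $H_1$. Hence $\Sigma_\omega=\{h^m\mid h\in H_1\}\in\cP$.

In all cases the groups defining the standard structure lie in $\Pcl$. Model completeness follows from Fact \ref{fact:standard}.
\end{proof}

\section{Transversality}\label{sec:tra}

In this section $\Gamma$ is a subgroup of $(\bC^\times)^n$ of finite rank. The first proposition is essentially due to Zilber \cite{Zi15}. We prove it in the form we need.

\begin{proposition}\label{prop:zilber}
Assume SC$_K$. Let $L\se\bC^n$ be a subspace defined over $K$, and let $W\se(\bC^\times)^n$ be free. If $W\cap\Gamma e^L$ is Zariski dense in $W$, then $\dim W+\dim L\geq n$.
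\end{proposition}
\begin{proof}
Let $W$ be defined over the finitely generated field $k$. The function
\[\delta(z)=\ld^K(z)+\trd(e^z/k)-\ld^\bQ(z)\]
is bounded below and depends only on the $\bQ$-span of $z$. Among the finite-dimensional $\bQ$-subspaces $Z\se\bC$ with $2\pi i\in Z$ and $\Gamma\se(e^Z)^n$, choose one minimizing $\delta$. Let $C$ be the algebraic closure of $k(e^Z)$. For all tuples $z$,
\[\delta(z/Z):=\ld^K(z/Z)+\trd(e^z/C)-\ld^\bQ(z/Z)\geq0.\]

Let $w=e^z\in W$ with $z\in L+Z^n$. Let $S$ be the locus of $w$ over $C$, and let $T$ be the smallest subtorus with $S\se wT$. If $B\supseteq T$ is a subtorus, then $\pi_Bw$ has coordinates in $C$. Since $\ld^K\leq\ld^\bQ$, this forces
\begin{equation}\label{eq:ld}
\ld^K(\pi_Bz/Z)=\ld^\bQ(\pi_Bz/Z),\qquad\delta(\pi_Bz/Z)=0.
\end{equation}
Put $y=\pi_Tz$. A $K$-linear form vanishing on $L\cap\Lie T$ maps $z$ into the $K$-span of $y$ and $Z$. A rational form that maps $z$ into the $\bQ$-span of $y$ and $Z$ has an integer multiple giving a character constant on $S$, so it vanishes on $\Lie T$. Hence
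\[0\leq\delta(z/Z)-\delta(y/Z)\leq\dim(L\cap\Lie T)+\dim S-\dim T.\]
Fact \ref{fact:WCIT} now gives $B\in\mu(W)$ with $B\supseteq T$ and
\begin{equation}\label{eq:fibre}
\dim_w(W\cap wB)+\dim(L\cap\Lie B)\geq\dim B.
\end{equation}

Let $Q$ be the largest subspace of $\pi_BL$ defined over $\bQ$, and let $B'$ be the subtorus with Lie algebra $\pi_B^{-1}(Q)$. By \eqref{eq:ld}, the $K$-linear forms mapping $\pi_Bz$ into the $K$-span of $Z$ are spanned by the rational forms mapping it into $Z$. They include all $K$-linear forms vanishing on $\pi_BL$. So their common kernel is a rational subspace of $\pi_BL$, and lies in $Q$. It follows that $\pi_{B'}w$ has coordinates in the finite rank group $e^Z$.

As $\mu(W)$ is finite, one $B$ occurs for a Zariski dense set of points $w$. For this $B$, \eqref{eq:fibre} and the theorem on fibre dimension give
\[\dim W-\dim\pi_BW+\dim L-\dim\pi_BL\geq\dim B.\]
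By Fact \ref{fact:laurent} the Zariski closure of $\pi_{B'}W$ is a coset, so it is the whole quotient torus, because $W$ is free. Thus
\[\dim\pi_BW\geq n-\dim B-\dim Q\geq n-\dim B-\dim\pi_BL.\]
Combining the last two displays proves the proposition.
\end{proof}

\begin{proposition}\label{prop:uniform}
Assume SC and CIT. Let $V\se\bC^n\times(\bC^\times)^n$ be irreducible, and suppose that the Zariski closure $W$ of its projection to $(\bC^\times)^n$ is free. If the points $(z,w)\in V$ with $we^{-z}\in\Gamma$ project to a Zariski dense subset of $W$, then $\dim V\geq n$.
\end{proposition}
\begin{proof}
Let $V$ be defined over the finitely generated field $k$. Choose $Z$ as before, now minimizing $\trd(z,e^z/k)-\ld^\bQ(z)$, and let $C$ be the algebraic closure of $k(Z,e^Z)$. Let $(z,w)\in V$ with $we^{-z}\in\Gamma$, and put $d=\ld^\bQ(z/Z)$. Then $\trd(z,w/C)\geq d$, and $w\in\gamma T$ for a subtorus $T$ of dimension $d$ and some $\gamma\in(e^Z)^n$.

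For $w$ outside a proper subvariety of $W$, the fibre of $V$ over $w$ has dimension at most $\dim V-\dim W$. The locus $S\se W\cap\gamma T$ of $w$ over $C$ then satisfies
\[\dim S\geq\dim T+\dim W-\dim V.\]
If $\dim V<n$, CIT places all these $w$ in finitely many cosets of proper subtori. This is impossible, as they are Zariski dense in the free variety $W$.
\end{proof}

An irreducible $V\se\bC^n\times(\bC^\times)^n$ is \emph{rotund} if $\dim\pi_BV\geq n-\dim B$ for every subtorus $B$. The next argument is taken from \cite[Section 6]{Ki19}.

\begin{lemma}\label{le:rotund}
If $V$ is rotund, then $\theta(z,w)=we^{-z}$ is a submersion on a nonempty Zariski open subset of $V$.
\end{lemma}
\begin{proof}
In invariant coordinates $d\theta$ is a constant linear map, so $\theta|_V$ has maximal rank on a Zariski open set. Let $v$ be a point of $V$ generic over a countable field of definition. The germ $Y$ at $v$ of the fibre of $\theta|_V$ is a manifold of dimension $e=\dim V-\rk\theta|_V$. Let $B$ be the smallest subtorus such that $\pi_B$ is constant on $Y$. By Fact \ref{fact:ax}, the Zariski closure of $Y$ has dimension at least $\dim B+e$. It lies in the fibre of $\pi_B|_V$ through $v$, which has dimension $\dim V-\dim\pi_BV\leq\dim V-n+\dim B$. Hence $e\leq\dim V-n$.
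\end{proof}

\section{Strong subfields}\label{sec:str}

Until the end of Section \ref{sec:ope}, fix a tame family $\cP$. Assume SC, and assume CIT if $\cP$ contains the graph of $\exp$. Put $\cM=(\oR,\cP)$ and $\cD=(\oR,\Pcl)$, with constants for all reals.

Let $\sR$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $\bR$ equipped with all relations. \emph{Small} means of cardinality at most $2^{\aleph_0}$. We use the same name for a standard set and its extension to $\sR$. A \emph{tuple} is a point of an ambient group over $\sR$. Polynomials on $\bG$ are polynomials in its real coordinates, and their differentials are linear forms on $\fg$.

\begin{definition}
A real closed field $\bR\se A\se\sR$ is \emph{pure} if, for every $H\in\cP$ and every tuple $x$ from $A$, the set $\{y\mid xy\in H\}$ is empty or contains a tuple from $A$. An \emph{$A$-coset} is a set $\alpha H$ with $H\in\cP$ and $\alpha$ a tuple from $A$.
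\end{definition}

Elementary substructures of $\sR$ in the language of $\cM$ are pure. If $A$ is pure, a nonempty intersection of two $A$-cosets is an $A$-coset. For pure $A$ and a tuple $x\in\bG$, we can therefore define the following $\sR$-subspaces of $\fg$:
\begin{itemize}
\item $T(x/A)$ is the common kernel of the forms $dp_x$, where $p$ is a polynomial over $A$ with $p(x)=0$;
\item $L(x/A)$ is the smallest $\Lie H$ such that $x$ lies in an $A$-coset of $H\in\cP$;
\item $N(x/A)$ is the smallest $\Lie H$ such that $x$ lies in an $A$-coset of an algebraic $H$.
\end{itemize}
Both $T(x/A)$ and $L(x/A)$ lie in $N(x/A)$. We write $\pi$ for the projection to the coordinates of $x$. Then
\begin{equation}\label{eq:onto}
\pi T(xy/A)=T(x/A),\qquad\pi L(xy/A)=L(x/A),\qquad\pi N(xy/A)=N(x/A).
\end{equation}
The first equality holds because $T(x/A)$ consists of the vectors obtained by applying to $x$ the derivations of $\sR$ that vanish on $A$. The other two follow by projecting and pulling back cosets.

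\begin{definition}
A pure field $A$ is \emph{strong} if $T(x/A)+L(x/A)=N(x/A)$ for every tuple $x$. It is \emph{good} if it is small, strong, and an elementary substructure of $\sR$ in the language of $\cD$.
\end{definition}

\begin{proposition}\label{prop:Rgood}
The field $\bR$ is good.
\end{proposition}
\begin{proof}
Only strongness needs proof, and we omit $\bR$ from the notation. By \eqref{eq:onto}, the required equality passes from $xy$ to $x$. It also passes from $x$ to $xy$ if $\pi$ is injective on $N(xy)$. We regard $\bA$, $\bM$, $\bS$ as subgroups of $\bC$, $\bC^\times$, $\bC^\times$. Since conjugation on $\bS$ is inversion, the complexification of $T(x)$ is the tangent space at $x$ of the locus $W$ of $x$ over $\bC$. By transfer, a standard set whose extension contains $x$ meets $W$ in a Zariski dense set.

Suppose that $\cP$ does not contain the graph of $\exp$. We may assume that $N(x)=\fg$. By Proposition \ref{prop:closed}(2), $L(x)$ then contains the additive factors, so we may discard them and assume $x\in\bM^b\times\bS^c$. A monomial relation on $x$ with a complex constant splits, by taking absolute values, into relations on the two kinds of coordinates. So $W$ is free. Choose an $\bR$-coset $\alpha H\ni x$ with $\Lie H=L(x)$, and let $L$ be the complexification of $\Lie H$. Then $\alpha H\se\Gamma e^L$ for some $\Gamma$ of finite rank, so $W\cap\Gamma e^L$ is Zariski dense in $W$. Proposition \ref{prop:zilber} applies to $\pi_BL$ and the Zariski closure of $\pi_BW$ for every subtorus $B$. Thus $L\times W$ is rotund. By Lemma \ref{le:rotund}, $T_wW+L=\bC^{b+c}$ on a nonempty Zariski open subset of $W$, and hence at $x$.

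Suppose that $\cP$ contains the graph of $\exp$. After adding and deleting coordinates, we may assume
\[x=(u,e^u,s)\in\bA^m\times\bM^m\times\bS^c,\]
where $(e^u,s)$ is multiplicatively independent modulo $\bC^\times$. Choose an $\bR$-coset $\alpha H\ni x$ with $\Lie H=L(x)$, and write $H=H'\times H''$ as in Proposition \ref{prop:closed}(1). We may take $H'$ inside the graph of $\exp$. It is then the graph of $\exp$ on a subspace $U$, and $N(u)\se U$. Let $L$ be the complexification of $\Lie H''$, and put
\[V=\{(u',t,y',s')\mid(u',y',s')\in W,\ t\in L\}\se\bC^{m+c}\times(\bC^\times)^{m+c}.\]
For some $\Gamma$ of finite rank, the points of $W$ with $y'=e^{u'}$ and $s'\in\Gamma e^L$ are Zariski dense. Proposition \ref{prop:uniform} therefore applies to the Zariski closure of each $\pi_BV$, and $V$ is rotund. By Lemma \ref{le:rotund}, the map
\[T(x)\times\Lie H''\to\sR^{m+c},\qquad((v_1,v_2,v_3),l)\mapsto(v_2-v_1,v_3-l)\]
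is onto. So every $v\in N(x)$ is the sum of an element of $T(x)$ and a vector $(r,r,l)$ with $l\in\Lie H''$. This vector lies in $N(x)$, so $r\in N(u)\se U$ and $(r,r,l)\in L(x)$.
\end{proof}

Put $I(x/A)=T(x/A)\cap L(x/A)$. For a field $A'\supseteq A$ containing the coordinates of $x$, put
\[I_{A'}(x/A)=\bigcap_{y\text{ from }A'}\pi I(xy/A),\]
and write $I_*(x/A)$ when $A'=\sR$. The spaces $\pi I(xy/A)$ decrease as $y$ grows, so the intersection is attained by a single $y$.

\begin{lemma}\label{le:up}
Let $A$ be strong and let $A'\supseteq A$ be pure. If $I_{A'}(x/A)=I_*(x/A)$ for all tuples $x$ from $A'$, then $A'$ is strong.
\end{lemma}
\begin{proof}
Let $y$ be a tuple and let $v\in N(y/A')$. Choose a tuple $x$ from $A'$ containing the coefficients of finitely many polynomials that determine $T(y/A')$, and a point of an $A'$-coset that determines $L(y/A')$. Then
\begin{equation}\label{eq:base}
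(0,v')\in T(xy/A)\Rightarrow v'\in T(y/A'),\qquad(0,v')\in L(xy/A)\Rightarrow v'\in L(y/A').
\end{equation}
Choose $x_1$ from $A'$ with $\pi I(xx_1/A)=I_*(x/A)$. By purity, the fibre over $xx_1$ of an algebraic $A$-coset through $xx_1y$ is an algebraic $A'$-coset through $y$. Hence $(0,0,v)\in N(xx_1y/A)$. As $A$ is strong,
\[(0,0,v)=(r,r_1,v_1)+(-r,-r_1,v_2)\]
with the first summand in $T(xx_1y/A)$ and the second in $L(xx_1y/A)$. Then $(r,r_1)\in I(xx_1/A)$, so $r\in I_*(x/A)$. Thus $(r,v_3)\in I(xy/A)$ for some $v_3$. It follows that $(0,v_1-v_3)\in T(xy/A)$ and $(0,v_2+v_3)\in L(xy/A)$. By \eqref{eq:base}, $v\in T(y/A')+L(y/A')$.
\end{proof}

\begin{corollary}\label{cor:enough}
Every small subset of $\sR$ lies in a good field.
\end{corollary}
\begin{proof}
For each tuple $x$, choose $y_x$ with $\pi I(xy_x/\bR)=I_*(x/\bR)$. Take a small $\cM$-elementary substructure that contains the given set and is closed under $x\mapsto y_x$. Apply Proposition \ref{prop:Rgood} and Lemma \ref{le:up}.
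\end{proof}

\section{Extending isomorphisms}\label{sec:ext}

\subsection{Solving systems over the reals}

In this subsection all points and parameters are real. For a subgroup $H$ of $\bG$, put $H^\circ=H\cap\ol H{}^0$. This group is dense in $\ol H{}^0$. The first lemma is a local form of Neumann's lemma on coverings by cosets.

\begin{lemma}\label{le:dense}
Let $H,H_1,\dots,H_k$ be subgroups of $\bG$ such that each $H_j\cap H^\circ$ has infinite index in $H^\circ$. For all $\alpha,\alpha_1,\dots,\alpha_k\in\bG$, the set $\alpha H\setminus\bigcup_j\alpha_jH_j$ is dense in $\alpha\ol H$.
\end{lemma}
\begin{proof}
Let $U$ be an open neighbourhood of $1$ in $\ol H{}^0$, and put $K_j=H_j\cap H^\circ$. Suppose that $U\cap H^\circ$ meets only finitely many cosets of $K_j$. Then $\ol{K_j}$ has interior in the connected group $\ol H{}^0$, so $K_j$ is dense in it. Hence $H^\circ=K_j(U\cap H^\circ)$, and $K_j$ has finite index, a contradiction.

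So there is $S_j\se U\cap H^\circ$ consisting of $k+1$ elements in distinct cosets of $K_j$. Let $h\in\alpha H$. For each $j$, at most $(k+1)^{k-1}$ of the $(k+1)^k$ choices of $(s_1,\dots,s_k)\in\prod_jS_j$ satisfy $hs_1\cdots s_k\in\alpha_jH_j$. So some such product avoids all the cosets. It is close to $h$ when $U$ is small.
\end{proof}

\begin{definition}\label{def:system}
A \emph{system} in $\bG$ consists of
\begin{itemize}
\item a finite tuple $p$ of polynomials, with zero set $V$;
\item an algebraic subgroup $E$, and a coset $\alpha H$ with $H\in\cP$ and $H\se E$;
\item finitely many cosets $\alpha_jH_j$ with $H_j\in\cP$ and $j\in J_1\cup J_2$, such that for $j\in J_2$ we have $\Lie H\se\Lie H_j$ and $H_j\cap H^\circ$ has infinite index in $H^\circ$;
\item an integer $d_\sigma$ for each projection $\sigma$ of $\bG$.
\end{itemize}
Its \emph{regular locus} $Z$ is the set of all $w\in(V\cap\alpha\ol H)\setminus\bigcup_{j\in J_1}\alpha_j\ol{H_j}$ such that:
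\begin{enumerate}
\item $V\se wE$, and near $w$ the set $V$ is defined by some of the $p_i$ whose differentials are independent at $w$;
\item $\ker dp_w+\Lie H=\Lie E$;
\item $\dim\sigma(\ker dp_w\cap\Lie H)\geq d_\sigma$ for every $\sigma$.
\end{enumerate}
\end{definition}

The set $Z$ is open in $V\cap\alpha\ol H$. Its definition mentions only closed groups, so it is definable in $\cD$, uniformly in $p$, $\alpha$ and the $\alpha_j$.

\begin{lemma}\label{le:solve}
Every nonempty open subset of $Z$ contains a nonempty analytic manifold $Y\se\alpha H\setminus\bigcup_{j\in J_1\cup J_2}\alpha_jH_j$ on which each $\sigma$ has rank at least $d_\sigma$ at every point.
\end{lemma}
\begin{proof}
Let $w$ be a point of the given open set. By (1) and (2), the map $V\times\Lie H\to wE$ sending $(v,l)$ to $v\exp(-l)$ is a submersion at $(w,0)$. Fix a small ball $U$ around $0$ in $\Lie H$. For all $h\in wE$ close enough to $w$, the manifold $h\exp U$ meets $V$ transversally within $wE$, in a nonempty analytic manifold $Y$ near $w$.

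By Lemma \ref{le:dense} we can take $h\in\alpha H\setminus\bigcup_{j\in J_2}\alpha_jH_j$. Then $Y\se\alpha H$, and $Y$ lies in the given open subset of $Z$. In particular, it avoids the cosets indexed by $J_1$. It avoids those indexed by $J_2$ because $\exp U\se H_j$. Its tangent space at $y$ is $\ker dp_y\cap\Lie H$, so the rank bounds follow from (3).
\end{proof}

\begin{definition}
Let $q$ be a finite tuple of polynomials on $\bG\times\bG'$, and let $\beta H$ be a coset of a member of $\cP$ in $\bG\times\bG'$. A point $x\in\bG$ is \emph{$d$-movable} for $(q,\beta H)$ if
\[\dim\pi(\ker dq_{xy}\cap\Lie H)\geq d\]
for every $y\in\bG'$ with $q(xy)=0$ and $xy\in\beta H$.
\end{definition}

This condition is first-order, so it makes sense in $\sR$. For a pure field $A$, we have $\dim I_*(x/A)\geq d$ if and only if $x$ is $d$-movable for all $(q,\beta H)$ over $A$. Indeed, $I(xy/A)$ is the smallest of the spaces $\ker dq_{xy}\cap\Lie H$.

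\begin{lemma}\label{le:sard}
Let $Y$ be an analytic manifold, and let $\sigma:Y\to\bG$ be analytic of rank at least $d$ at every point. For any $(q,\beta H)$, the point $\sigma(w)$ is $d$-movable for $(q,\beta H)$ for comeagre many $w\in Y$.
\end{lemma}
\begin{proof}
The coset $\beta H$ is a countable union of analytic submanifolds $P$ whose tangent spaces equal $\Lie H$. For each $P$, the locally analytic set
\[\{(w,y)\in Y\times\bG'\mid(\sigma(w),y)\in P,\ q(\sigma(w),y)=0\}\]
is a countable union of analytic manifolds. The critical values of the projections of all these manifolds to $Y$ form a $\sigma$-compact set. It is null by Sard's theorem, and hence meagre. If $w$ is not a critical value and $(w,y)$ lies on one of the manifolds, then each $v\in T_wY$ lifts to a tangent vector $(v,v')$ of that manifold. Thus $(d\sigma(v),v')\in\ker dq\cap\Lie H$.
\end{proof}

\subsection{The back-and-forth system}

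An \emph{isomorphism} between subfields of $\sR$ will mean an ordered field isomorphism over $\bR$ that preserves membership and non-membership in every $H\in\cP$. An isomorphism between good fields is elementary in the language of $\cD$.

Let $f:A\to B$ be an isomorphism between good fields, and let $A'\supseteq A$ be good. Introduce a variable for each element of $A'$. For a tuple $x$ from $A'$, write $x'$ for the corresponding tuple of variables. Let $\Phi$ be the following set of conditions, where $x$ ranges over the tuples from $A'$:
\begin{enumerate}[label=($\Phi$\arabic*)]
\item $p^f(x')=0$, for each polynomial $p$ over $A$ with $p(x)=0$;
\item $x'\in f(\alpha)H$, for each $A$-coset $\alpha H$ containing $x$;
\item $x'\notin f(\alpha)H$, for each $A$-coset $\alpha H$ with $x\notin\alpha H$ and $L(x/A)\se\Lie H$;
\item $x'$ is $d$-movable for $(q,\beta H)$, for $d=\dim I_{A'}(x/A)$ and each $(q,\beta H)$ over $B$.
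\end{enumerate}
Condition ($\Phi$3) omits the cosets of too small a dimension. The next lemma shows that these are avoided automatically.

\begin{lemma}\label{le:realize}
A realization of $\Phi$ defines an isomorphism $g$ from $A'$ onto a good field $B'$, extending $f$.
\end{lemma}
\begin{proof}
By ($\Phi$1), $g$ is a field embedding extending $f$. It preserves the order because $A'$ is real closed. Write $x'=g(x)$. Then $N(x'/B)=N(x/A)$, and $L(x'/B)\se L(x/A)$ by ($\Phi$2). Put
\[J(x')=T(x'/B)\cap L(x/A)\supseteq I(x'/B).\]
The space $T(x'/B)$ is defined by the $g$-images of the equations defining $T(x/A)$, and $L(x/A)$ is defined over $\bR$. So $\dim\pi J(x'y')=\dim\pi I(xy/A)$ for all $y$ from $A'$. Choose $y$ with $\pi I(xy/A)=I_{A'}(x/A)$. By ($\Phi$4), the inclusions
\begin{equation}\label{eq:chain}
I_*(x'/B)\se I_{B'}(x'/B)\se\pi J(x'y')
\end{equation}
are equalities.

As $B$ is strong, $L(xy/A)\se N(x'y'/B)=T(x'y'/B)+L(x'y'/B)$. The modular law gives
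\[L(xy/A)=J(x'y')+L(x'y'/B).\]
Projecting and using \eqref{eq:chain}, we find
\[L(x/A)=I_*(x'/B)+L(x'/B)=L(x'/B).\]
Hence $x'\in H$ implies $L(x/A)\se\Lie H$, and then $x\in H$ by ($\Phi$3). So $g$ is an isomorphism.

The field $B'$ is pure, because $A'$ is pure and $\cP$ is closed under projections. It is a model of the theory of $\cD$, so it is a $\cD$-elementary substructure by Proposition \ref{prop:closed}. It is strong by \eqref{eq:chain} and Lemma \ref{le:up}.
\end{proof}

\begin{lemma}\label{le:finite}
Let $\Phi_0\se\Phi$ be finite, and let $x$ be a tuple from $A'$ containing, as subtuples, all tuples that occur in $\Phi_0$. There is a system with parameters in $A$ and $d_\sigma=\dim\sigma I(x/A)$ such that $x$ lies in its regular locus, and the conditions
\[p^f(x')=0,\qquad x'\in f(\alpha)H,\qquad x'\notin f(\alpha_j)H_j\quad(j\in J_1\cup J_2)\]
imply all conditions of types \textup{($\Phi$1)--($\Phi$3)} in $\Phi_0$.
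\end{lemma}
\begin{proof}
Pull all conditions back to $x$. Let $p$ generate the ideal of $x$ over $A$. Intersecting cosets, choose an $A$-coset $\alpha H\ni x$ inside all those occurring in ($\Phi$2). We can arrange that $\Lie H=L(x/A)$ and $H\se E$, where $E$ is algebraic with $\Lie E=N(x/A)$.

By \eqref{eq:onto}, the cosets $\alpha_jH_j$ occurring in ($\Phi$3) satisfy $\Lie H\se\Lie H_j$. Discard those disjoint from $\alpha H$, since they remain disjoint after applying $f$. Intersect the others with $\alpha H$, so that $\alpha_jH_j\se\alpha H$. Put $j$ in $J_1$ if $x\notin\alpha_j\ol{H_j}$. Otherwise put $j$ in $J_2$ if $H_j\cap H^\circ$ has infinite index in $H^\circ$.

Consider an index $j$ that remains. Since $\ol H{}^0$ is open in $\ol H$, we have $H\cap\ol{H_j}\se H_jH^\circ$. Hence $x\in\alpha_jH_jH^\circ$. The group $H_jH^\circ$ is a finite union of real translates of $H_j$, so $x$ lies in an $A$-coset $\beta_jH_j$. This coset is disjoint from $\alpha_jH_j$, also after applying $f$. Replace $\alpha H$ by its intersection with all these $\beta_jH_j$, and discard these indices. This leaves $\Lie H$ unchanged. A subgroup of finite index in $H^\circ$ is still dense in the connected group $\ol H{}^0$. So $\ol H{}^0$ is unchanged as well, $H^\circ$ is replaced by a subgroup of finite index, and the indices in $J_2$ keep their property.

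The point $x$ is a smooth point of its locus over $A$, which lies in $xE$, and $\ker dp_x=T(x/A)$. This gives (1) and (3) in Definition \ref{def:system}. Condition (2) holds because $A$ is strong.
\end{proof}

\begin{proposition}\label{prop:elementary}
The set $\Phi$ is realized in $\sR$. Every isomorphism between good fields is elementary in the language of $\cM$.
\end{proposition}
\begin{proof}
Let $\Phi_0$ be a finite part, and take a system as in Lemma \ref{le:finite}. Since $f$ is $\cD$-elementary, the image of this system under $f$ has nonempty regular locus. The conditions of type ($\Phi$4) in $\Phi_0$ concern subtuples $\sigma x$, with $d=\dim I_{A'}(\sigma x/A)\leq d_\sigma$.

For real parameters, Lemmas \ref{le:solve} and \ref{le:sard} show that a system with nonempty regular locus has a point in $(V\cap\alpha H)\setminus\bigcup_j\alpha_jH_j$ satisfying any finitely many such movability conditions. Once the groups and the degrees of the polynomials are fixed, this is a first-order statement about the parameters. It therefore holds in $\sR$, and $\Phi_0$ has a solution. By saturation, so does $\Phi$.

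By Corollary \ref{cor:enough} and Lemma \ref{le:realize}, the isomorphisms between good fields now form a back-and-forth system.
\end{proof}

\section{Open core}\label{sec:ope}

\begin{proposition}\label{prop:meagre}
If $X\se\bR^n$ is definable in $\cM$, there is an open set $O$ definable in $\cD$ such that $X\mathbin{\triangle}O$ is meagre.
\end{proposition}
\begin{proof}
Call $c\in\sR^n$ \emph{generic} if it lies in the extension of no meagre Borel subset of $\bR^n$. We claim that every generic $c$ in the extension of $X$ lies in the extension of an open $\cD$-definable set $O$ with $O\setminus X$ meagre. By saturation, $X$ is then covered by finitely many such sets and one meagre set, which proves the proposition.

Regard $c$ as a point of $\bA^n$. By Lemma \ref{le:sard} with $Y=\bA^n$, we have $\dim I_*(c/\bR)=n$. Take a good field $A'$ containing $c$, and form $\Phi$ for the identity map of $A=B=\bR$. By Lemma \ref{le:realize} and Proposition \ref{prop:elementary}, every realization of $\Phi$ satisfies $c'\in X$. By saturation, some finite $\Phi_0\se\Phi$ implies $c'\in X$. The parameters of $\Phi_0$ are real, so this implication also holds in $\bR$.

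Apply Lemma \ref{le:finite} with a tuple $x$ containing $c$. Let $Z$ be the regular locus, and let $\sigma$ be the projection to the coordinates of $c$. Then $d_\sigma=n$. Near each of its points, $Z$ is the transversal intersection of $V$ and $\alpha\ol H$ inside $\alpha E$, and $\sigma$ is a submersion on it. So $O=\sigma(Z)$ is open and definable in $\cD$, and its extension contains $c$.

Let $O'\se O$ be nonempty and open. Lemma \ref{le:solve} gives a manifold $Y\se Z\cap\sigma^{-1}(O')$ on which $\sigma$ is a submersion. By Lemma \ref{le:sard}, comeagre many points of $Y$ solve $\Phi_0$, and so project into $X$. By the Kuratowski--Ulam theorem, $X$ is comeagre in the nonempty open set $\sigma(Y)\se O'$. As $O'$ was arbitrary, $O\setminus X$ is meagre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The first assertion is Proposition \ref{prop:wild}. Let $\cP$ be tame. Then $\cD$ is standard by Proposition \ref{prop:closed}, and it is a reduct of the open core because it is generated by closed sets. Let $X\se\bR^n$ be closed, nonempty and definable in $\cM$. Apply Proposition \ref{prop:meagre} to the open set
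\[X^+=\{(x,t)\mid t>\dist(x,X)\}\]
to obtain $O$. Open sets that differ by a meagre set have the same closure. Hence $\ol O=\{(x,t)\mid t\geq\dist(x,X)\}$, and $X=\{x\mid(x,0)\in\ol O\}$ is definable in $\cD$. The last assertion is Proposition \ref{prop:meagre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{le:reduce}, $(\oR,\cG)=(\oR,\cP)$ for a linear family $\cP$. It is tame by Proposition \ref{prop:wild}, and it can contain the graph of $\exp$ only if $\exp$ is definable. Apply Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}\label{rem:SCK}
If $\cP$ does not contain the graph of $\exp$, then SC was used only through Proposition \ref{prop:zilber}. So SC$_K$ suffices whenever the complexified Lie algebras of the members of $\cP$ in the groups $\bM^b\times\bS^c$ are defined over $K$. It is enough to check this for the generators and the closed members. In this situation, Theorem \ref{thm:criterion} is unconditional if $K$ is generated by exponentially algebraically independent numbers.
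\end{remark}

\section{Applications}\label{sec:app}

Let $\Delta$ be a nontrivial subgroup of $\bM$ of finite rank. Let $\cP_\Delta$ consist of all products of a linear subspace of $\bA^a$ with a group $H\se\bM^b\times\bS^c$ of finite type such that
\[\{d^m\mid d\in E\cap\Delta^b\}\times1\ \se\ H\ \se\ E\times\bS^c\]
for some algebraic $E\se\bM^b$ and some $m\geq1$. It contains all subgroups of finite type of compact tori.

\begin{lemma}\label{le:Delta}
$\cP_\Delta$ is a tame linear family. Its closed members generate $\oR$ if $\Delta$ is dense, and $(\oR,\Sigma_{2\pi/\log\lambda})$ if $\Delta=\lambda^\bZ$ with $\lambda>1$.
\end{lemma}
\begin{proof}
Closure under products, intersections and topological closure is clear. For a projection $\pi$, note that $E\to\pi E$ has a section given by monomials with rational exponents. So $\pi(E\cap\Delta^b)$ contains a fixed power of each element of $\pi E$ with coordinates in $\Delta$. Condition (T1) is clear.

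If $\Delta$ is dense, a closed $H$ contains $E\times1$ and is therefore algebraic. If $\Delta=\lambda^\bZ$, a closed $H$ is the product of a subgroup of $(\lambda^\bZ)^b$ with a compact set, so its projections are closed. In this case $\cP_\Delta$ contains $\lambda^\bZ$ and $\Sigma_{2\pi/\log\lambda}$, and Proposition \ref{prop:closed} applies.
\end{proof}

\begin{proposition}\label{prop:compact}
Assume SC, and let $\cD$ be standard. If $\cD=\bR_{\exp}$, assume also CIT. Then $\cD$ is the open core of its expansion by all subgroups of finite type of all compact tori $\bS^c$.
\end{proposition}
\begin{proof}
For a spiral, use Lemma \ref{le:Delta} and Theorem \ref{thm:criterion}. In the other cases, let $\cQ$ be the linear family generated by the groups defining $\cD$. It is tame by Proposition \ref{prop:wild}. The products $H'\times H''$, with $H'\in\cQ$ a subgroup of $\bA^a\times\bM^b$ and $H''\se\bS^c$ of finite type, form a tame linear family whose closed members generate $\cD$. Apply Theorem \ref{thm:criterion}.
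\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:traj}]
Given a trajectory $\{e^{tX}v\}$, restrict $X$ to the space $\bR[X]v$. Then $Y\mapsto Yv$ is a linear isomorphism from $\bR[X]$ onto that space, and it maps the group $\{e^{tX}\}$ onto the trajectory. So the trajectory is interdefinable with a one-parameter subgroup of an ambient group. This subgroup lies in a compact torus if the trajectory is bounded, and it is closed otherwise.

The linear family generated by the closed groups obtained from $\cT_\infty$ is tame by Proposition \ref{prop:wild}. By (T2) it consists of closed groups, so $(\oR,\cT_\infty)$ is standard by Proposition \ref{prop:closed}. Now apply Proposition \ref{prop:compact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HWX}]
By the Lie--Kolchin--Mal'cev theorem, the intersection $G_1$ of $G$ with some Borel subgroup has finite index in $G$. So $G_1$ is interdefinable with $G$. If $G_1$ is not commutative, it contains a unipotent $u\neq1$. The definable group $\Lambda=\{t\in\bR\mid u^t\in G\}$ contains $1$. Since $\log u^t=t\log u$, it lies in the field generated by the real and imaginary parts of the entries of generators of $G$. Lemma \ref{le:additive} then defines $\bZ$, a contradiction.

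So $G_1$ is admissible, and it is interdefinable with a countable subgroup $H$ of an ambient group. By (T1) the additive coordinates of $H$ are trivial. Every member of the linear family generated by $H$ is therefore the product of a linear subspace with a subgroup of $\bM^b\times\bS^c$, and the graph of $\exp$ is not among them. Theorem \ref{thm:criterion} and Proposition \ref{prop:closed}(2) finish the proof.
\end{proof}

\begin{remark}\label{rem:example}
Consider the example from the introduction, with $\alpha>0$. The group $G(\alpha,\beta)$ lies in $\cP_\Delta$ for the dense group $\Delta=e^{\alpha\bZ+\beta\bZ}$, so its open core is $\oR$. Both $G(\alpha,\beta)$ and $G(\alpha,\gamma)$ lie in $\cP_\Delta$ for $\Delta=e^{\alpha\bZ}$, and
\[\{(x,z)\mid(x,z,1)\in G(\alpha,\beta)\cap G(\alpha,\gamma)\}=\Sigma_{2\pi/\alpha}.\]
So the open core of this pair is $(\oR,\Sigma_{2\pi/\alpha})$. Together with $G(\beta,\gamma)$ they define the discrete group $e^{\alpha\bZ}\times e^{\beta\bZ}$, which has a dense image in $\bM$, so $\bZ$ is definable. By Remark \ref{rem:SCK}, we only needed SC$_K$ for the field $K$ generated by $\alpha/2\pi i$, $\beta/2\pi i$ and $\gamma/2\pi i$. This holds for almost all $(\alpha,\beta,\gamma)$.

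The case $\cD=\oR$ of Proposition \ref{prop:compact} recovers Zhang's theorem on windings \cite{Zh26}. The group $\exp((1+i\beta)\bR+Q)$ of \cite{Zh25} lies in $\cP_\Delta$ for $\Delta=e^Q$, so the semialgebraicity of its open core is recovered as well.
\end{remark}

\end{document}
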